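\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}

\begin{document}

\title[Half twists and the colored Jones polynomial]{Half twists and the head and tail of the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armond and Dasbach that the head and the tail of the colored Jones polynomial of an alternating link are determined by its reduced checkerboard graphs. We cable the link along a checkerboard surface, so that every crossing becomes a half twist, and pull a cap through one of these half twists. This replaces all computations with Jones-Wenzl idempotents, trivalent graphs or $R$-matrices. The same argument shows that tails multiply when graphs are glued along an edge, and that tails exist.
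\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomials $J_{N,K}(q)$ of a link $K$, normalized to be $1$ on the unknot, grow quickly with the color $N$. For alternating links, however, their extreme coefficients settle down. Write $P\doteq_N Q$ if $P$ and $Q$ agree modulo $q^N$ once each has been multiplied by a signed power of $q$ that makes it a power series with positive constant term. A power series that is $\doteq_N J_{N,K}(q)$ for every $N$ is the \emph{tail} of $K$, and the \emph{head} of $K$ is the tail of its mirror image. Dasbach and Lin \cite{DL06} conjectured that alternating links have a head and a tail. This was proved by Armond \cite{Arm13} and by Garoufalidis and L\^e \cite{GL15}.

An alternating diagram has two checkerboard graphs, the $A$-graph and the $B$-graph. They are \emph{reduced} by keeping one edge from each class of parallel edges. Our purpose is to give an elementary proof of the following result.

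\begin{maintheorem}[Armond and Dasbach \cite{AD11}]\label{main}
Suppose that $K_1$ and $K_2$ have alternating diagrams with isomorphic reduced $A$-graphs. Then
$$J_{N,K_1}(q)\doteq_N J_{N,K_2}(q)\quad\text{for all } N,$$
so $K_1$ and $K_2$ have the same tail. If the reduced $B$-graphs are isomorphic, they have the same head.
\end{maintheorem}

The proof in \cite{AD11} fuses the twist regions of the diagram into a trivalent graph. It then estimates the degrees of twist coefficients, of theta symbols, and of the coefficients of the Jones-Wenzl idempotent. Hajij \cite{Haj17} reaches the same skein element through a colored skein relation for the idempotents. Garoufalidis and L\^e \cite{GL15} deduce the theorem from a Nahm sum for the tail, which they extract from the $R$-matrix state sum.

We work with the ordinary Kauffman bracket of one cable of the link. If the parallel copies are drawn on a checkerboard surface, then every edge of the $A$-graph carries a half twist. Remove one of these half twists and expand the remaining tangle in crossingless matchings. We show that the coefficient of the identity matching gives the first $N$ coefficients of $J_{N,K}(q)$. A parallel edge multiplies the tangle by a braid, and this does not change the coefficient of the identity. Since that coefficient is multiplicative, we also recover the product formula of \cite{AD11}.

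\begin{maintheorem}[Armond and Dasbach \cite{AD11}]\label{product}
Let $K$ be the alternating link whose $A$-graph is obtained by gluing the $A$-graphs of $K_1$ and $K_2$ along an edge. Then the tail of $K$ is the product of the tails of $K_1$ and $K_2$. If $K_1$ and $K_2$ are prime and their diagrams are reduced, then $K$ is prime.
\end{maintheorem}

The work closest to our method is that of Champanerkar and Kofman \cite{CK13}. For closed braids with a full twist they isolate the identity term in the same way, by counting circles and pulling caps through the twist. Proposition \ref{key} below is a version of their estimate for half twists and tangles. Caps are also pulled through twists by Rozansky \cite{Roz14} and by Islambouli and Willis \cite{IW18}. The observation that lower cables do not affect the leading coefficients goes back to \cite{DL06}. What we add is the choice of cable, which makes such an estimate available at every crossing of every alternating diagram, with exactly the precision that is needed.

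Section \ref{background} describes the cable, and Section \ref{parallel} proves Theorem \ref{main}. The last two sections are further applications: Section \ref{gluing} proves Theorem \ref{product}, and Section \ref{existence} reproves that the tail exists.

\section{Brackets and cables}\label{background}

\subsection{The Kauffman bracket}

A reference for this subsection and the next is \cite{Lic97}. Put
$$x=-A^{-2},\qquad q=x^2,\qquad \delta=x+x^{-1},$$
and let $O(x^k)$ stand for an element of $x^k\Z[[x]]$.

An \emph{$m$-tangle} is a diagram in a rectangle with $m$ endpoints at the top and $m$ at the bottom. Its closure is written $\overline T$, and a link diagram is a $0$-tangle. If $T$ has $c$ crossings, we rescale its Kauffman bracket to
\begin{equation}\label{statesum}
[T]:=A^{-c}\langle T\rangle=\sum_s(-x)^{b(s)}\,\delta^{|s|}\,t(s).
\end{equation}
Here a state $s$ has $b(s)$ $B$-smoothings, and it consists of $|s|$ circles and a crossingless matching $t(s)$ of the endpoints. The third Reidemeister move preserves $[T]$. Removing two crossings by the second move takes out a factor $-x$.

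Let $h_i$ be the hook on the strands $i$ and $i+1$, and let $\sigma_i$ be the braid generator with $[\sigma_i]=1-xh_i$. Then $[h_i\sigma_i]=-x^2h_i$. The half twist on $m$ strands is
$$\Omega_m=(\sigma_{m-1})(\sigma_{m-2}\sigma_{m-1})\cdots(\sigma_1\sigma_2\cdots\sigma_{m-1}).$$

\begin{df}
A tangle $T$ is \emph{straight} if its all-$A$ state consists of the identity matching and some number $\ell$ of circles. In this case we set
$$a(T):=x^{\ell}\cdot\bigl(\text{coefficient of the identity matching in }[T]\bigr).$$
For a link diagram $E$ with $r$ circles in its all-$A$ state we set $w(E):=x^r[E]$.
\end{df}

A product of matchings is the identity only if every factor is. Hence for straight tangles
\begin{equation}\label{mult}
a(T_1T_2)=a(T_1)\,a(T_2),\qquad a(\sigma_i)=1,\qquad a(\Omega_m)=1.
\end{equation}

\subsection{The colored Jones polynomial}

Let $z^j$ denote $j$ parallel cores of an annulus. Frame $K$ in any way and decorate each component with the Chebyshev polynomial
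$$S_n(z)=\sum_{0\le k\le n/2}(-1)^k\binom{n-k}{k}z^{n-2k}.$$
Up to a signed power of $A$, the bracket of the result is the unreduced invariant $\tilde J_{n+1,K}$. Dividing by its value on the unknot gives $J_{n+1,K}$. Since $J_{1,K}=1$, we assume $n\ge1$.

In the annulus, the $n$-tangle $h_1h_3\cdots h_{2k-1}$ closes up to $\delta^kz^{n-2k}$. So we may equally well take $n$ parallel copies of each component and insert in them
\begin{equation}\label{cheb}
g_n:=1+\sum_{1\le k\le n/2}(-1)^k\binom{n-k}{k}\,\delta^{-k}\,h_1h_3\cdots h_{2k-1}.
\end{equation}

\subsection{Cabling along a checkerboard surface}

Let $D$ be an alternating diagram of $K$ on the sphere. Its $A$-graph $G$ has a vertex in each region bounded by a circle of the all-$A$ state, and an edge through each crossing. Every connected plane graph arises in this way.

We assume that $G$ is connected, has an edge, and has no loops. Nothing is lost by this. The pieces of a split diagram are treated separately, as $\tilde J$ is multiplicative. A loop is a nugatory crossing and can be untwisted. The graph with a single edge represents the unknot.

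The regions of $D$ that contain \emph{no} vertex of $G$, joined by half-twisted bands at the crossings, form a surface $F$ with boundary $K$. Draw $n$ parallel copies of $K$ in a collar of $\partial F$. Each band carries $2n$ strands, and they form a half twist. The resulting diagram $D_n$ is shown in Figure \ref{cable}. It has $n$ concentric circles around each vertex of $G$, and at each edge the $2n$ circles of the two ends run through a copy of $\Omega_{2n}$. Its all-$A$ state consists of the concentric circles.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \r in {0.75,0.9,1.05} {\draw (0,0) circle (\r); \draw (2.25,0) circle (\r);}
\draw[thick,fill=white] (0.6,-0.3) rectangle (1.65,0.3);
\node at (1.125,0) {$\Omega_{2n}$};
\fill (0,0) circle (0.05) node[left] {$u$};
\fill (2.25,0) circle (0.05) node[right] {$v$};
\foreach \p in {6.2,6.35,6.5,7.1,7.25,7.4} {\draw (\p,-1.5)--(\p,1.5);}
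\draw[thick,fill=white] (6,0.6) rectangle (7.6,1.2);
\draw[thick,fill=white] (6,-0.3) rectangle (7.6,0.3);
\draw[thick,fill=white] (6,-1.2) rectangle (7.6,-0.6);
\node at (6.8,0.9) {$T_1$};
\node at (6.8,0) {$\Omega_{2n}$};
\node at (6.8,-0.9) {$T_2$};
\fill (5.5,0) circle (0.05) node[left] {$u$};
\fill (8.1,0) circle (0.05) node[right] {$v$};
\end{tikzpicture}
\caption{Left: the cable $D_n$ at an edge $e=uv$, for $n=3$. Right: the tangle $T_n(G,e)$ when a second edge joins $u$ and $v$.}
\label{cable}
\end{figure}

The framing given by $F$ differs from the blackboard framing by a half twist each time a strand passes through a band. Hooks inserted away from the bands do not change these passages, so the correction is one overall power of $-A^3$. Thus, up to a signed power of $A$, the invariant $\tilde J_{n+1,K}$ is the bracket of $D_n$ with one copy of $g_n$ for each component of $K$. We place each $g_n$ directly next to a half twist.

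Finally, let $e=uv$ be an edge of $G$. Cut the sphere open along $e$ and discard the half twist at $e$. What remains is a $2n$-tangle $T_n(G,e)$, with $u$ on its left and $v$ on its right, and
$$D_n=\overline{T_n(G,e)\,\Omega_{2n}}.$$
This tangle is straight: as $u\ne v$, the cut opens the circles of $u$ and $v$ into $2n$ vertical strands.

\section{Parallel edges do not change the head or the tail}\label{parallel}

\begin{theorem}\label{formula}
For every edge $e$ of the $A$-graph $G$ of $K$,
$$J_{n+1,K}(q)\doteq_{n+1}a\bigl(T_n(G,e)\bigr).$$
\end{theorem}

We first explain how this gives the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ and $e'$ be parallel edges of $G$. They need not be adjacent in the plane. The edge $e'$ crosses the rectangle of $T_n(G,e)$ from left to right and meets the diagram only in its own half twist. So there are straight tangles $T_1$ and $T_2$, as in Figure \ref{cable}, with
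$$T_n(G,e)=T_1\,\Omega_{2n}\,T_2,\qquad T_n(G-e',e)=T_1T_2.$$
By \eqref{mult}, $a$ takes the same value on both. By Theorem \ref{formula}, deleting $e'$ preserves the first $n+1$ coefficients of $J_{n+1,K}$. Hence $G$ may be replaced by its reduced graph. This proves the statement on tails when the reduced graphs agree as plane graphs.

To pass to abstract isomorphism we recall, as in \cite{AD17}, the standard reason why the list of coefficients of $J_{N,K}$ does not depend on the embedding of $G$. A cut vertex exhibits $K$ as a connected sum, and $J_N$ is multiplicative under connected sums. So it suffices to consider $2$-connected graphs. By Whitney's theorem \cite[Section 2.6]{MT01}, two embeddings of such a graph in the sphere are related by reflections of the sphere and by flips. A flip reflects a disk whose boundary meets the graph in just two vertices. A reflection of the sphere turns the link over, and a flip is a Conway mutation. Mutation preserves the colored Jones polynomial when all components have the same color (see \cite{MT88}): the skein space of a disk with four points colored $n$ has a basis of crossingless diagrams that are fixed by the three half-turns.

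The statement on heads follows by taking mirror images, which exchanges the $A$-graph and the $B$-graph.
\end{proof}

Theorem \ref{formula} rests on one estimate.

\begin{proposition}\label{key}
If $T$ is a straight $m$-tangle, then
$$w\bigl(\overline{T\,\Omega_m}\bigr)= a(T)\,w\bigl(\overline{\Omega_m}\bigr)+O(x^{m+2}).$$
\end{proposition}

The estimate comes from two lemmas.

\begin{lem}\label{count}
Let $T$ be a straight tangle with $\ell$ circles in its all-$A$ state. Every state $s$ satisfies $|s|\le \ell+b(s)$. If $t(s)\ne1$, then $|s|\le\ell+b(s)-1$.
\end{lem}

\begin{lem}\label{pull}
If $t\neq 1$ is a crossingless matching on $m$ strands, then $\bigl[\,\overline{t\,\Omega_m}\,\bigr]=O(x)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{count}]
Pass from the all-$A$ state to $s$ by changing one smoothing at a time. Each change creates at most one circle. A change that alters the matching reconnects two different arcs, and so it creates none.
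\end{proof}

\begin{proof}[Proof of Lemma \ref{pull}]
The matching $t$ contains a cap that joins two neighboring ends of $\Omega_m$. The two strands that end in this cap cross each other once, and every other strand passes over both or under both. Pull the cap through the half twist. This removes one kink, with factor $-x^2$, and $m-2$ pairs of crossings, each with factor $-x$. It leaves $\Omega_{m-2}$ on the other strands. Hence
$$\bigl[\,\overline{t\,\Omega_m}\,\bigr]=\pm x^m\,[E],$$
where $E$ is the closure of an $m$-tangle whose all-$A$ state is a matching with a cap and has no circles. Each circle in the all-$A$ state of $E$ contains one of the $m$ closing arcs, and the circle through the cap contains at least two. So there are at most $m-1$ circles. By \eqref{statesum} and the first bound of Lemma \ref{count}, $[E]=O(x^{1-m})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
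Let $T$ have $\ell$ circles in its all-$A$ state. Expanding only the crossings of $T$ gives
$$w\bigl(\overline{T\,\Omega_m}\bigr)=\sum_s x^{\ell+m}\,(-x)^{b(s)}\delta^{|s|}\,\bigl[\,\overline{t(s)\,\Omega_m}\,\bigr].$$
The states with $t(s)=1$ add up to $a(T)\,w(\overline{\Omega_m})$. By the two lemmas, any other state contributes
\begin{equation}\label{small}
x^{\ell+m}\cdot O(x^{1-\ell})\cdot O(x)=O(x^{m+2}).
\end{equation}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Insert the elements $g_n$ in $D_n$, expand them by \eqref{cheb}, and multiply the bracket by $x^r$, where $r$ is the number of circles in the all-$A$ state of $D_n$. The term without hooks is $w(D_n)$.

Consider a term with $k\ge1$ hooks. Its coefficient is an integer multiple of $\delta^{-k}=O(x^k)$. We can therefore count each hook as the $B$-smoothing of an additional crossing $\sigma_i$, with $\delta^{-1}$ in place of the weight $-x$. The additional crossings do not change the all-$A$ state. Cut at a half twist that is next to one of the hooks. Then every state of the remaining tangle has $t(s)\ne1$, and \eqref{small} shows that the term is $O(x^{2n+2})$. So, up to a signed power of $A$,
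\begin{equation}\label{onecable}
\tilde J_{n+1,K}=w(D_n)+O(x^{2n+2}).
\end{equation}
By Proposition \ref{key}, the right-hand side is
$$a\bigl(T_n(G,e)\bigr)\,w\bigl(\overline{\Omega_{2n}}\bigr)+O(q^{n+1}).$$

Every crossing of $D_n$ joins two different circles of the all-$A$ state. Thus the first $B$-smoothing lowers the number of circles, and $w(D_n)=1+O(q)$. For the graph with a single edge, $K$ is the unknot, $D_n=\overline{\Omega_{2n}}$, and the tangle is the identity. In particular $w(\overline{\Omega_{2n}})=1+O(q)$. Dividing \eqref{onecable} by the same equation for the unknot gives the theorem, and shows that $a(T_n(G,e))$ has constant term $1$.
\end{proof}

\begin{example}
Let $G$ be a triangle and $n=1$. The tangle has two crossings, and three of its four states give the identity matching. So $a=x(\delta-2x)=1-q$. The triangle belongs to a trefoil, with $J_2$ proportional to $1-q-q^3$. Doubling an edge gives the figure-eight knot, with $J_2$ proportional to $1-q+q^2-q^3+q^4$. Both begin with $1-q$, and they differ in the next coefficient.
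\end{example}

\section{Gluing graphs multiplies tails}\label{gluing}

\begin{proof}[Proof of Theorem \ref{product}]
Let $G$ be obtained by gluing $G_1$ and $G_2$ along the edge $e$, with $G_1$ on one side of $e$ and $G_2$ on the other. Then
$$T_n(G,e)=T_n(G_1,e)\,T_n(G_2,e).$$
Theorem \ref{formula} and \eqref{mult} give $J_{N,K}\doteq_N J_{N,K_1}J_{N,K_2}$ for all $N$.

By Menasco's theorem \cite{Men84}, a connected reduced alternating diagram represents a prime link exactly when its checkerboard graph has no cut vertex. Gluing along an edge creates neither cut vertices nor nugatory crossings. So $K$ is prime if $K_1$ and $K_2$ are.
\end{proof}

\begin{remark}
The remaining theorem in the introduction of \cite{AD11} is an identity of Ramanujan, obtained there from the $(2,4)$-torus link. For completeness we recall that it has a classical derivation without knots. Write $(y)_k=\prod_{j=0}^{k-1}(1-yq^j)$. Euler's expansions of $(q^{k+1})_\infty=(q)_\infty/(q)_k$ and of $1/(q^{j+1})_\infty$ \cite[Corollary 2.2]{And76} give
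$$(q)_\infty^2\sum_{k\ge0}\frac{q^k}{(q)_k^2}
=(q)_\infty\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q)_j}\sum_{k\ge0}\frac{q^{(j+1)k}}{(q)_k}
=\sum_{j\ge0}(-1)^jq^{j(j+1)/2}.$$
\end{remark}

\section{The head and the tail exist}\label{existence}

The congruences proved so far do not use the existence of the tail. It too follows from Proposition \ref{key}. The plan of removing one circle at a time is Armond's \cite{Arm13}.

\begin{theorem}[\cite{Arm13,GL15}]
If $K$ is alternating, then $J_{N,K}\doteq_N J_{N+1,K}$ for all $N$.
\end{theorem}

\begin{proof}
By \eqref{onecable}, applied to $K$ and to the unknot, it suffices to show that
$$w(D_{n+1})\equiv w(D_n)\pmod{q^{n+1}}$$
for every $G$ and every $n\geq 1$. Allow each vertex to carry either $n$ or $n+1$ circles, and give each edge the half twist on all circles of its two ends. Every half twist has at least $2n$ strands, so Proposition \ref{key} holds at each of them modulo $q^{n+1}$. We show that lowering the number of circles at one vertex $v$ from $n+1$ to $n$ preserves $w$ modulo $q^{n+1}$.

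Call these circles $c_1,\dots,c_{n+1}$, from the inside out. Write each half twist at $v$, with $c_1$ as its first strand, in the form
$$\Omega_m=\Omega'\,\sigma_1\sigma_2\cdots\sigma_{m-1},$$
where $\Omega'$ is the half twist on the strands $2,\dots,m$. Only the crossing $\sigma_1$ touches $c_1$. Cut at one edge $e$ at $v$ to get a straight tangle $T$ with $\ell$ circles in its all-$A$ state. Let $T_0$ be the result of giving the $A$-smoothing to all crossings of $T$ that touch $c_1$.

The difference $a(T)-a(T_0)$ is a sum over the states $s$ that have $t(s)=1$ and a $B$-smoothing at $c_1$. For each $j\le n+1$, such a state has a $B$-smoothing between $c_j$ and a circle just outside it. Otherwise the first $j$ strands would form a separate, nonempty product of hooks, and $t(s)$ would not be the identity. Starting from the closure of the all-$A$ state, make one such $B$-smoothing for each $j$. These $n+1$ changes merge $n+2$ circles into one, and each remaining change adds at most one circle. Hence
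$$|s|\le\ell+b(s)-2(n+1),$$
and so $a(T)\equiv a(T_0) \pmod{q^{n+1}}$. By Proposition \ref{key} we may replace $T$ by $T_0$.

Now $c_1$ touches a single crossing, at the edge $e$, and forms a kink. Removing this kink takes out a factor $\delta-x=x^{-1}$ and one circle of the all-$A$ state, so $w$ does not change. We have reached the diagram with $n$ circles at $v$, except that each half twist $\Omega'$ at $v$ is followed by the braid $\sigma_2\cdots\sigma_{m-1}$. Cut at these half twists in turn. By Proposition \ref{key} and \eqref{mult}, each braid can be deleted without changing $w$ modulo $q^{n+1}$.
\end{proof}

\end{document}
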